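\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}} \def\C{\mathbb{C}} \def\K{\mathbb{K}} \def\N{\mathbb{N}}
\def\P{\mathbb{P}} \def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\cC{{\mathcal C}} \def\cE{{\mathcal E}} \def\cN{{\mathcal N}}
\def\cO{{\mathcal O}} \def\cX{{\mathcal X}}
\def\ba{\mathbf{a}} \def\bx{\mathbf{x}} \def\bu{\mathbf{u}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{On Sidon sets and $B_h$ sets formed by polynomials of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the following two results from Vojta's height inequality over $\Q$,
a proof of which has recently been announced.

There is a polynomial $f$ of degree six with integer coefficients for which
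the equation
$$
f(x)+f(y)=f(z)+f(t),\quad x,y,z,t\in\N,\quad \{x,y\}\ne\{z,t\}
$$
has no solutions. In fact, a general monic polynomial of any degree $k\ge6$
has this property along a suitable arithmetic progression.

For any $h\ge2$ and $k\ge 8h$, the values at positive integers of almost every
monic integer polynomial of degree $k$ form a $B_h$ set. The condition on the
degree is best possible up to the constant $8$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $h\ge2$. We call $f\in\Z[X]$ a \emph{$B_h$ polynomial} if the equation
\begin{equation}
\label{eqn:Bh}
f(x_1)+\dots+f(x_h)=f(y_1)+\dots+f(y_h),\qquad x_i,y_i\in\N,
\end{equation}
has only the trivial solutions, in which the $y_i$ are a permutation of the
$x_i$. For $h=2$ we speak of a \emph{Sidon polynomial}. Erd\H{o}s asked whether
Sidon polynomials exist and suggested that $X^5$ is one,
see~\cite[p.~53]{EG}. Counting the available sums shows that a $B_h$
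polynomial has degree at least $h$, while the usual probabilistic heuristic
suggests that degree $2h+1$ should be enough.

\smallskip

Dubickas and Novikas~\cite{DN} proved that no cubic polynomial is a Sidon
polynomial, the case of smaller degrees being easy. Ruzsa~\cite{Ruz}
constructed a Sidon sequence of the form $n^5+[\xi n^4]$. Salberger and
Wooley~\cite{SW} showed that non-trivial solutions of~\eqref{eqn:Bh} are rare
when the degree is large. Garaev, Garayev and Konyagin~\cite{GGK}, whose paper
is our starting point, studied the problem in short intervals. They proved,
among other results, that the fourth powers of the integers in
$[N,N+cN^{3/5}]$ form a Sidon set, and recorded the existence of a Sidon
polynomial as open.

\smallskip

In December 2026 a proof of Vojta's conjecture was announced in~\cite{OAI}.
Radomskii~\cite{Rad} has applied a case of it to divisors and to
trigonometric polynomials with frequencies in short intervals. The result
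closest to ours is the following one~\cite[Theorem~1.6]{HMPY}.

\smallskip

{\bf Theorem} (Hisatsuga, Miyazaki, Pohoata and Yang). {\it Vojta's truncated
height inequality implies that for every $h\ge 2$ there is $k_0(h)$ such that
$X^k$ is a $B_h$ polynomial for all $k\ge k_0(h)$.}

\smallskip

This leaves the question of the degree. By a theorem of Green~\cite{Gr}, for
$k\ge9$ the only curves of genus at most one on the surface $x^k+y^k=z^k+t^k$
are lines. Hence the Bombieri--Lang conjecture gives a Sidon polynomial of the
form $(qX+1)^9$. For $2h$ terms, Green's Wronskian argument needs $k>4h(h-1)$.

In the present paper we reach degree six for Sidon polynomials, and the correct
order of magnitude of the degree for $B_h$ polynomials. We do not work with
pure powers. Instead we treat the coefficients of $f$ as additional unknowns.
Vojta's inequality implies that at most integer points of a variety the
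lattice of integer tangent vectors has a small determinant. We show that on
the subvarieties which concern us this determinant is large. The reason is
that the coefficients of $f$ have to be changed by large amounts if a given
large positive solution of~\eqref{eqn:Bh} is to be preserved.

This is an arithmetic counterpart of the variational method of
Clemens~\cite{Cl}, Ein~\cite{Ein} and Voisin~\cite{Voi} for generic
hypersurfaces. Our hypersurfaces are far from generic, and we compensate for
this by using the positivity of the unknowns. The idea of obtaining uniformity
from the total space of a family goes back to Caporaso, Harris and
Mazur~\cite{CHM}, and tangent lattices at rational points were studied by
Peyre~\cite{Pey}.

\section{\bf Our results}

We use the following case of Vojta's Main
Conjecture~\cite[Conjecture~3.4.3]{Voj}. Throughout, a \emph{variety} is
geometrically irreducible and defined over $\Q$. We write $\hgt_L$ for a
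logarithmic height attached to a divisor $L$, and $m_\infty(D,\cdot)$ for a
local height of $D$ at the real place.

\smallskip

{\bf Vojta's inequality (V).} {\it Let $V$ be a smooth projective variety with
canonical divisor $K$, let $D$ be a reduced divisor on $V$ with simple normal
crossings, and let $A$ be ample. For any $\varepsilon>0$,
$$
m_\infty(D,P)+\hgt_K(P)\le\varepsilon\hgt_A(P)+O(1)
$$
for all $P\in V(\Q)$ outside a proper Zariski closed subset.}

\smallskip

This follows from the truncated inequality announced
in~\cite[Theorem~A]{OAI}, as reported in~\cite{HMPY}. That work is a recent
preprint which we have not verified, so we keep (V) as an explicit hypothesis.
No other unproved statement is used.

For $\ba=(a_1,\dots,a_{k-1})\in\Z^{k-1}$ put
$$
f_\ba(X)=X^k+a_{k-1}X^{k-1}+\dots+a_1X.
$$
A statement holds \emph{for general $\ba$} if it holds for all
$\ba\in\Z^{k-1}$ outside the zero set of some non-zero polynomial.

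\begin{theorem}
\label{thm:Sidon}
Assume {\rm(V)} and let $k\ge6$. For general $\ba$ there are positive integers
$q$ and $r$ such that $f_\ba(qX+r)$ is a Sidon polynomial. In particular,
there exists a Sidon polynomial of degree six.
\end{theorem}

For larger degrees the passage to a progression is almost never needed, and
any number of summands can be treated.

\begin{theorem}
\label{thm:Bh}
Assume {\rm(V)} and let $h\ge2$, $k\ge8h$. For $H\ge1$, the number of
$\ba\in\Z^{k-1}\cap[-H,H]^{k-1}$ for which $f_\ba$ is not a $B_h$ polynomial
is $O_k(H^{k-2})$.
\end{theorem}

In other words, the exceptions have proportion $O(1/H)$. This is sharp, since
$f_\ba(1)+f_\ba(3)=2f_\ba(2)$ for $\gg H^{k-2}$ of these vectors when $H$ is
large. Our proofs also give the following statement.

\begin{cor}
\label{cor:degree}
Assume {\rm(V)}, and let $k(h)$ be the least degree of a $B_h$ polynomial.
Then
$$
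4\le k(2)\le6,\qquad h\le k(h)\le6h+1.
$$
\end{cor}

We do not reach the degree five suggested by Erd\H{o}s. Also, the exceptional
sets in (V) are not explicit, so we cannot name a particular Sidon polynomial.

\section{\bf Tangent lattices}

Let $Y\subset\A^N$ be a closed subvariety of dimension $d\ge1$. A \emph{model}
of $Y$ is a smooth projective variety $V$ with a birational morphism $\pi$ to
the closure of $Y$ in $\P^N$, such that the reduced preimage $D$ of the
hyperplane at infinity has simple normal crossings. Models exist by resolution
of singularities. We identify $Y$ and $V$ where $\pi$ is an isomorphism.

For $w\in\Z^N$ put $|w|=\max(1,|w_1|,\dots,|w_N|)$. At the integer points of a
dense open subset of $Y$ we have $\hgt_D(w)=m_\infty(D,w)+O(1)$ and
$\hgt_A(w)\ll1+\log|w|$. Thus (V) gives, for any $\varepsilon>0$,
\begin{equation}
\label{eqn:Vojta integral}
\hgt_{K+D}(w)\le\varepsilon\log|w|+O(1)
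\end{equation}
at all integer points of $Y$ outside a proper closed subset.

If $w$ is a smooth integer point of $Y$, we denote by $\Lambda(w)$ the lattice
of vectors of $\Z^N$ tangent to $Y$ at $w$. It has rank $d$.

\begin{lemma}
\label{lem:tangent}
Assume {\rm(V)}. Let $g_1,\dots,g_d\in\Z[X_1,\dots,X_N]$ and $\varepsilon>0$.
For all integer points $w$ outside a proper closed subset of $Y$, a basis
$b_1,\dots,b_d$ of $\Lambda(w)$ satisfies
$$
\bigl|\det\bigl(\nabla g_i(w)\cdot b_l\bigr)_{i,l}\bigr|
\ll|w|^\varepsilon\prod_{i=1}^d\bigl(1+|g_i(w)|\bigr).
$$
The subset and the implied constant depend only on $Y$, the $g_i$ and
$\varepsilon$.
\end{lemma}

\begin{proof}
Take a model on which each $g_i$ extends to a morphism $V\to\P^1$. For each
place $v$ fix a continuous $v$-adic metric on $\cO(K+D)$, these metrics coming
from one integral model for all but finitely many $v$. Give the dual bundle
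the dual metrics. Suppose that $\pi$ is an isomorphism near $w$. Then
$\tau=b_1\wedge\dots\wedge b_d$ is a non-zero rational vector in the fibre of
the dual bundle at $w$, and so
$$
\hgt_{K+D}(w)=\sum_v\log\|\tau\|_v+O(1).
$$

The forms $\omega_I=dX_{i_1}\wedge\dots\wedge dX_{i_d}$ are regular on
$V\setminus D$. For a prime $p$, the point $w$ belongs to the compact subset
$\pi^{-1}(Y(\Z_p))$ of $(V\setminus D)(\Q_p)$. Hence
$\|\omega_I(w)\|_p\le C_p$, where $C_p$ does not depend on $w$ and equals $1$
for all but finitely many $p$. Since $\Z^N/\Lambda(w)$ is torsion-free, the
integers $\omega_I(\tau)$ have no common factor. Therefore
$$
1=\max_I|\omega_I(\tau)|_p\le C_p\|\tau\|_p .
$$
Together with~\eqref{eqn:Vojta integral} this gives
$\|\tau\|_\infty\ll|w|^\varepsilon$ outside a proper closed subset.

Near any point of $V(\C)$, either $g_i$ is regular, or $1/g_i$ is a unit times
a monomial in local equations of the components of $D$. In the latter case
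$dg_i/g_i$ is a regular section of $\Omega^1_V(\log D)$. By compactness,
$\|dg_i\|\ll1+|g_i|$ for a fixed continuous metric on $\Omega^1_V(\log D)$.
The determinant of this bundle is $\cO(K+D)$, whence
$$
|(dg_1\wedge\dots\wedge dg_d)(\tau)|
\ll\|\tau\|_\infty\prod_{i=1}^d(1+|g_i(w)|).\qedhere
$$
\end{proof}

We now specialize to our equations. Fix non-zero integers $c_1,\dots,c_n$ with
sum zero, and put
$$
p_j=p_j(\bx)=c_1x_1^j+\dots+c_nx_n^j .
$$
The equation $\sum_ic_if_\ba(x_i)=0$ defines the hypersurface
\begin{equation}
\label{eqn:total space}
\cX=\bigl\{(\bx,\ba)\in\A^n\times\A^{k-1}:\
p_k+a_{k-1}p_{k-1}+\dots+a_1p_1=0\bigr\}.
\end{equation}
For $\bx\in\N^n$ we write
$$
R=\max_ix_i,\qquad
\rho_j=\Bigl(\frac{p_1^2+\dots+p_j^2}{p_1^2+\dots+p_{j-1}^2}\Bigr)^{1/2}
\in[1,\infty]\quad(1\le j\le k-1),
$$
with the convention $0/0=1$. The numbers $\rho_j$ have the following meaning.
Let $W_j$ be the space of real vectors $\alpha=(\alpha_1,\dots,\alpha_{k-1})$
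such that $\sum\alpha_ip_i=0$ and $\alpha_i=0$ for $i>j$. Then
\begin{equation}
\label{eqn:distance}
\operatorname{dist}(\alpha,W_{j-1})=|\alpha_j|\rho_j
\qquad(\alpha\in W_j,\ \alpha_j\ne0).
\end{equation}
Indeed, if $p_1,\dots,p_{j-1}$ are not all zero, the square of this distance
is $\alpha_j^2+\alpha_j^2p_j^2/(p_1^2+\dots+p_{j-1}^2)$. Otherwise $p_j=0$ as
well, and the distance is $|\alpha_j|$.

\begin{lemma}
\label{lem:key}
Assume {\rm(V)}. Let $Y\subset\cX$ be a subvariety of dimension $d\ge1$. To
each smooth integer point $(\bx,\ba)$ of $Y$ with $\bx\in\N^n$ one can attach
an integer $0\le e\le n$ and a set $I\subset\{1,\dots,k-1\}$ of size $d-e$ so
that the following holds. Let $g_1,\dots,g_n\in\Z[x_1,\dots,x_n]$ have
Jacobian determinant $J$, and let $\varepsilon>0$. Then, outside a proper
closed subset of $Y$ and for any $H\ge|\ba|$:

{\rm(i)} if the $g_i$ are linearly independent linear forms, then
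$$
\prod_{j\in I}\rho_j\ll(RH)^\varepsilon H^{d-e}
\max_{|S|=e}\ \prod_{i\in S}(1+|g_i(\bx)|);
$$

{\rm(ii)} if $e=n$, then
$$
|J(\bx)|\prod_{j\in I}\rho_j\ll(RH)^\varepsilon H^{d-n}
\prod_{i=1}^n(1+|g_i(\bx)|).
$$
The subset and the implied constants depend only on $Y$, the $g_i$ and
$\varepsilon$.
\end{lemma}

\begin{proof}
Let $e$ be the rank of the projection of $\Lambda=\Lambda(\bx,\ba)$ to $\Z^n$,
and let $\Lambda_0$ be the kernel of this projection.
Differentiating~\eqref{eqn:total space} we see that
$\Lambda_0\subset W_{k-1}$. Choose a basis of $\Lambda_0$ whose vectors have
their last non-zero entries in distinct positions, and let $I$ be the set of
these positions. By~\eqref{eqn:distance}, the Euclidean covolume of
$\Lambda_0$ is at least $\prod_{j\in I}\rho_j$. Hence we can select $d-e$ of
the coordinates $a_j$ so that the corresponding minor of the basis is
$\gg\prod_{j\in I}\rho_j$ in absolute value.

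Extend this basis to a basis of $\Lambda$. The new vectors project to linearly
independent vectors $\xi_1,\dots,\xi_e\in\Z^n$. We apply
Lemma~\ref{lem:tangent} to the selected coordinates together with $e$ of the
$g_i$. There are only finitely many such choices, so we may unite their
exceptional sets. The matrix is block triangular, and its determinant is, up
to sign, the above minor times $\det(\nabla g_i(\bx)\cdot\xi_l)$. In case~(i)
the last determinant is a non-zero integer for some choice of $e$ forms. In
case~(ii) it is $J(\bx)$ times a non-zero integer.
\end{proof}

\section{\bf Curves at infinity}

The two lemmas of this section are needed only for $k=6$. We call an
irreducible complex curve \emph{special} if its smooth projective model has a
map of degree at most two onto a curve of genus at most one. Thus a curve is
special if it has genus at most one, or is hyperelliptic or bielliptic. We use
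two known facts.

First, the image of a special curve under a non-constant map is special. This
is classical for hyperelliptic curves and is~\cite[Proposition~1]{HS} for
bielliptic ones.

Second, if the geometric generic member of a family of curves is not special,
then neither are the members over a dense open subset of the base. Indeed, the
genus is at least three, and over a dense open subset the automorphism scheme
is finite and \'etale. There every involution of a member comes from an
involution of the generic member, with a quotient of the same genus.

Let $\Sigma\subset\P^3$ be the surface $x^6+y^6=z^6+t^6$. The next lemma is a
variant of the argument with differential forms used in~\cite{LP,BDELU} to
bound the gonality of moving curves.

\begin{lemma}
\label{lem:rigid}
Every special curve on $\Sigma$ is defined over $\overline\Q$.
\end{lemma}

\begin{proof}
Suppose that some special curve is not. Spreading it out over $\overline\Q$,
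together with its map to a curve of genus at most one, we get a family of
special curves whose union is dense in $\Sigma$. Hence there are a smooth
surface, fibred over a curve in smooth projective special curves, and a
dominant morphism $\psi$ from it to $\Sigma$ which maps each fibre
birationally onto its image.

The canonical bundle of $\Sigma$ is $\cO(2)$. We pull back $2$-forms by $\psi$
and divide by the differential of a local parameter on the base. On a general
fibre $C$ this gives a non-zero map $\theta:\psi^*\cO(2)|_C\to\Omega^1_C$. So
each quadratic form $Q$ in four variables gives a regular $1$-form $Q\theta$
on $C$. These forms span a space of dimension at least three. Thus $C$ has
genus at least three, and it has an involution $\iota$ with quotient of genus
at most one.

The $\iota$-invariant regular $1$-forms are the multiples of a single form
$\eta$, possibly zero. Therefore
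$$
Q\theta+\iota^*(Q\theta)=\ell(Q)\eta
$$
for a linear functional $\ell$. Evaluate this identity at a general point
$P\in C$. We find that $\ell$ is a linear combination, with non-zero
coefficients, of the evaluations at the distinct points $\psi(P)$ and
$\psi(\iota P)$. The same holds for a second general point $P'$. Hence the
four distinct points $\psi(P),\psi(\iota P),\psi(P'),\psi(\iota P')$ impose
dependent conditions on quadrics, which means that they are collinear. Varying
$P'$, we conclude that $\psi(C)$ is a line. This is impossible, since $C$ has
genus at least three.
\end{proof}

The following lemma rests on standard facts about open surfaces. We include
the argument for completeness.

\begin{lemma}
\label{lem:boundary}
Assume {\rm(V)}. Let $S\subset\A^N$ be a two-dimensional variety whose integer
points are Zariski dense. Then every irreducible curve at infinity of the
projective closure of $S$ is special.
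\end{lemma}

\begin{proof}
Let $(V,D)$ be a model of $S$. It is enough to show that every geometric
component $D_1$ of $D$ of genus $g\ge3$ is special.

By~\eqref{eqn:Vojta integral} and the density of integer points, $K+D$ is not
big. The divisor $D$ is big, since it supports the pull-back of a hyperplane.
So no positive multiple of $K$ is effective. By the theorem of Enriques, $V$
is birational over $\overline\Q$ to a product $B\times\P^1$. By Faltings'
theorem~\cite{Fal} the curve $B$ has genus at most one, and hence
$h^1(K)=h^1(\cO_V)\le1$. The exact sequence
$$
H^0(V,K+D_1)\longrightarrow H^0(D_1,K_{D_1})\longrightarrow H^1(V,K)
$$
now gives two sections of $K+D_1$ whose restrictions to $D_1$ are linearly
independent.

Let $M$ be the moving part of $|K+D_1|$. It is nef and $K+D-M$ is effective,
so $M$ is not big and $M^2=0$. Thus $|M|$ has no base points, and its Stein
factorization is a fibration $V\to E$ over a curve. The genus of $E$ is at
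most $h^1(\cO_V)\le1$, the curve $D_1$ is not contained in a fibre, and $M$ is
numerically a positive multiple of a general fibre $F$.

If $(K+D)\cdot F>0$, then for large $l$ the effective divisor $K+D+lM$ has
positive self-intersection and is big. Then $(l+1)(K+D)$ is big too, which is
false. Consequently
$$
D_1\cdot F\le D\cdot F\le-K\cdot F\le2,
$$
and the map $D_1\to E$ has degree at most two.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:Sidon}}

In this section $k\ge6$, $n=4$, $\bx=(x,y,z,t)$ and
$$
p_j=x^j+y^j-z^j-t^j.
$$
Let $\cN(\ba)$ be the set of integer solutions of
\begin{equation}
\label{eqn:ordered}
f_\ba(x)+f_\ba(y)=f_\ba(z)+f_\ba(t),\qquad z>x\ge y>t\ge1.
\end{equation}
For these solutions $R=z$. We shall prove that for general $\ba$ the set
$\cN(\ba)$ lies on finitely many curves. Implied constants in this section may
depend on $\ba$, but exceptional closed sets may not.

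\subsection{The size of the power sums}

\begin{lemma}
\label{lem:four sums}
If $\bx\in\cN(\ba)$ and $R$ is sufficiently large in terms of $\ba$, then
$$
y\gg R^{1-1/k},\qquad |p_k|\ll y^{k-1},\qquad
\rho_j\gg y\quad(1\le j\le k-1).
$$
\end{lemma}

\begin{proof}
The first estimate follows from
$$
R^{k-1}\ll f_\ba(z)-f_\ba(x)=f_\ba(y)-f_\ba(t)\ll y^k.
$$
For $j\ge1$ put
$$
\mu_j=\frac{p_j}{jy^j}=\int_{t/y}^1v^{j-1}\,dv-\int_{x/y}^{z/y}v^{j-1}\,dv .
$$
Then
$$
\Delta_j:=\mu_j-\mu_{j+1}
=\int_{t/y}^1(1-v)v^{j-1}\,dv+\int_{x/y}^{z/y}(v-1)v^{j-1}\,dv>0.
$$
For $j\le k-1$ the first integral is $\asymp(1-t/y)^2$, and the second one
increases with $j$. Hence $\Delta_j\ll\Delta_{k-1}$, and therefore
$\mu_j-\mu_k\asymp\Delta_{k-1}$ for $1\le j\le k-1$. The
equation~\eqref{eqn:total space} gives
$$
|\mu_k|\ll y^{-1}\max_{j<k}|\mu_j|\ll y^{-1}(|\mu_k|+\Delta_{k-1}).
$$
Since $y$ is large, we get $|\mu_k|\ll\Delta_{k-1}/y$ and
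$\mu_j\asymp\Delta_{k-1}$ for $j<k$. Thus $\rho_1=\infty$ and $\rho_j\asymp y$
for $2\le j\le k-1$. Finally, $\Delta_{k-1}\ll\mu_1\le1$, whence
$|p_k|\ll y^{k-1}$.
\end{proof}

\subsection{The main step}

\begin{lemma}
\label{lem:step}
Let $Y\subset\cX$ be a subvariety of dimension $d\ge k+1$ whose projection to
$\A^{k-1}$ is dominant. There is a proper closed subset $Y'\subset Y$ such
that, for general $\ba$, the points $\bx\in\cN(\ba)$ with
$(\bx,\ba)\in Y\setminus Y'$ lie on finitely many curves.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:key} finitely many times, with polynomials $g_i$ and
numbers $\varepsilon\le1/4$ which depend only on $Y$. Let $Y'$ be the union of
the exceptional sets and the singular locus of $Y$. Fix $\ba$, and let
$\bx\in\cN(\ba)$ be such that $(\bx,\ba)\in Y\setminus Y'$ and $R$ is large.

Suppose that $e\le3$. Then $|I|\ge k-2$. By Lemma~\ref{lem:four sums} and
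Lemma~\ref{lem:key}(i), applied to the coordinate functions,
$$
R^{10/3}\le R^{(k-1)(k-2)/k}\ll y^{k-2}\ll R^{3+\varepsilon},
$$
which is false for large $R$. Thus $e=4$.

Let $G\in\Z[x,y,z,t]$ be a form of positive degree. We use
Lemma~\ref{lem:key}(ii) with $g_1=p_k$, $g_2=G$, and with any two of the
coordinates as $g_3,g_4$. In view of Lemma~\ref{lem:four sums} this gives
$$
y^{d-4}\,|(\nabla p_k\wedge\nabla G)(\bx)|
\ll y^{k-1}R^{2+\varepsilon}(1+|G(\bx)|).
$$
Put $\bu=\bx/R$. This is a point of $[0,1]^4$ with third coordinate $1$. Since
$d\le k+2$ and $y\le R$, we get by homogeneity
\begin{equation}
\label{eqn:gradient}
|(\nabla p_k\wedge\nabla G)(\bu)|
\ll R^{7-d+\varepsilon}\bigl(R^{-1}+|G(\bu)|\bigr).
\end{equation}
For $G=x$ the left hand side is $\gg1$. So if $d\ge8$, then $R$ is bounded in
terms of $\ba$ and we are done.

It remains to consider $d=7$, $k=6$. Let $\K=\Q(a_1,\dots,a_5)$ be the field
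of rational functions, and embed $\overline\K$ in $\C$. The generic fibre
$Y_\K\subset\A^4$ is a surface which is irreducible over $\K$. The part at
infinity of its projective closure is a union of curves on $\Sigma$.

\smallskip

{\bf Case 1.} One of these curves is not defined over $\overline\Q$.

The geometric components of $Y_\K$ are conjugate over $\K$, so each of them
has such a curve at infinity. By Lemma~\ref{lem:rigid} these curves are not
special. Specializing, we see that for general $\ba$ every geometric component
of the fibre $Y_\ba$ is a surface with a non-special curve at infinity. A
component with Zariski dense integer points would be defined over $\Q$ and
would contradict Lemma~\ref{lem:boundary}. Hence the integer points of $Y_\ba$
lie on finitely many curves.

\smallskip

{\bf Case 2.} All these curves are defined over $\overline\Q$.

Then they are contained in a reduced, possibly reducible, curve
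$\Gamma\subset\Sigma$ defined over $\Q$. Let $G_1,\dots,G_s$ be integer forms
generating the ideal of $\Gamma$. Let $G_0$ be an integer form of positive
degree such that $G_0=0$ and $\nabla p_6\wedge\nabla G_0\ne0$ at each singular
point of $\Gamma$. Such a form exists, because $\Sigma$ is smooth and a form of
large degree can have prescribed first jets at finitely many closed points.

For $i\ge1$ the form $G_i$ vanishes on the part at infinity of $Y_\K$. By the
Nullstellensatz, some power of $G_i$ agrees on $Y_\K$ with a polynomial of
smaller degree. Clearing denominators, we find $m\in\N$ and a non-zero
polynomial $\Psi$ such that
$$
\Psi(\ba)G_i(\bx)^m=G_i^*(\bx,\ba)\ \text{ on }Y,\qquad
\deg_\bx G_i^*<m\deg G_i .
$$
From now on let $\Psi(\ba)\ne0$. Then $|G_i(\bu)|\ll R^{-1/m}$. If
$\varepsilon\le1/(2m)$, it follows from~\eqref{eqn:gradient} that
\begin{equation}
\label{eqn:small forms}
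|G_i(\bu)|+|(\nabla p_6\wedge\nabla G_i)(\bu)|\ll R^{-1/(2m)}
\qquad(1\le i\le s).
\end{equation}

At a smooth point of $\Gamma$ the gradients of $G_1,\dots,G_s$ span a plane,
so they are not all proportional to $\nabla p_6\neq 0$. Hence every common zero
in $\P^3$ of the forms occurring in~\eqref{eqn:small forms} is a singular point
of $\Gamma$. By the Nullstellensatz again, the ideal generated by these forms
contains $G_0^l$ for some $l\in\N$. Therefore $|G_0(\bu)|\ll R^{-1/(2ml)}$.
The numbers $m$ and $l$ depend only on $Y$, so we may take
$\varepsilon=1/(4ml)$. Now~\eqref{eqn:gradient} with $G=G_0$ gives
\begin{equation}
\label{eqn:last form}
|(\nabla p_6\wedge\nabla G_0)(\bu)|\ll R^{-1/(4ml)}.
\end{equation}
By the choice of $G_0$, the forms in~\eqref{eqn:small forms}
and~\eqref{eqn:last form} have no common zero in $\P^3$. By compactness, the
sum of their absolute values at $\bu$ is $\gg1$. Thus $R$ is bounded in terms
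of $\ba$, which finishes the proof.
\end{proof}

\subsection{The choice of the progression}

We claim that for any closed set $Z\subset\cX$ and general $\ba$, the points
$\bx\in\cN(\ba)$ with $(\bx,\ba)\in Z$ lie on finitely many curves. We use
induction on $\dim Z$. We can replace $Z$ by the Zariski closure of the set of
all its integer points $(\bx,\ba)$ with $\bx\in\cN(\ba)$. Then each geometric
component $Y$ of $Z$ has dense rational points and so is defined over $\Q$. If
$Y$ does not dominate $\A^{k-1}$, its general fibre is empty. If it dominates
and $\dim Y\le k$, its general fibre has dimension at most one. Otherwise we
apply Lemma~\ref{lem:step} to $Y$ and the induction hypothesis to $Y'$. This
proves the claim.

Take $Z=\cX$ and fix a general $\ba$. The Zariski closure $\cC$ of $\cN(\ba)$
in $\A^4$ has dimension at most one. The line $x=y=z=t$ contains no point of
$\cN(\ba)$, so it is not a component of $\cC$ and meets $\cC$ in a finite set.
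Choose $r\in\N$ so large that $(r,r,r,r)\notin\cC$ and $f_\ba$ is strictly
increasing on $[r,\infty)$. There is a polynomial $\Phi\in\Z[x,y,z,t]$ which
vanishes on $\cC$ but not at $(r,r,r,r)$. Take any integer
$q>|\Phi(r,r,r,r)|$.

Suppose that $f_\ba(x)+f_\ba(y)=f_\ba(z)+f_\ba(t)$ has a non-trivial solution
in $q\N+r$. Since $f_\ba$ is increasing, after renaming the variables it
satisfies~\eqref{eqn:ordered}. Then
$$
0=\Phi(x,y,z,t)\equiv\Phi(r,r,r,r)\pmod q,
$$
contrary to the choice of $q$. Theorem~\ref{thm:Sidon} is proved.

\section{\bf Proof of Theorem~\ref{thm:Bh} and Corollary~\ref{cor:degree}}

Collecting the terms with equal arguments in a non-trivial solution
of~\eqref{eqn:Bh}, we obtain a solution in integers of
\begin{equation}
\label{eqn:collected}
c_1f_\ba(x_1)+\dots+c_nf_\ba(x_n)=0,\qquad x_1>\dots>x_n\ge1,
\end{equation}
where $2\le n\le2h$ and the $c_i$ are non-zero integers with $\sum c_i=0$,
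$\sum|c_i|\le2h$. There are finitely many possibilities for
$n,c_1,\dots,c_n$, and we fix one of them. We assume that $k>3n$. In this
section implied constants depend only on $k$ and the $c_i$. We have $R=x_1$,
and we put
$$
\Pi=\prod_{i=2}^n\frac{x_1-x_i}{R}\le1.
$$

\subsection{The size of the power sums}

We need a substitute for Lemma~\ref{lem:four sums}. It says that, apart from
$n-2$ exceptions, the numbers $\rho_j$ can be much smaller than $R$ only when
some of the $x_i$ are close to $x_1$.

\begin{lemma}
\label{lem:many sums}
For any integers $x_1>\dots>x_n\ge1$ there is a set
$\cE\subset\{1,\dots,k-1\}$ with $|\cE|\le n-2$ such that
\begin{equation}
\label{eqn:product of rho}
\prod_{\substack{1\le j\le k-1\\ j\notin\cE}}\min(1,\rho_j/R)\gg\Pi .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that any sequence of such vectors $\bx$ has a subsequence
along which~\eqref{eqn:product of rho} holds with some $\cE$ and some positive
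constant. We pass to subsequences without further comment.

We can assume that all the ratios $x_i/x_l$ converge in $[0,\infty]$. Place
$i$ and $l$ in the same class if the limit is finite and positive. Let $s$ be
the number of classes. They are ordered by the size of the $x_i$. For a class
$C$ and $0\le j\le k-1$ put
$$
X_C=\max_{i\in C}x_i,\qquad u_C(j)=\sum_{i\in C}c_i(x_i/X_C)^j,\qquad
A_C=\max_{0\le j\le k-1}|u_C(j)|.
$$
Then $p_j=\sum_CX_C^ju_C(j)$. Clearly $A_C\ll1$, and $A_C>0$ by the
non-vanishing of the Vandermonde determinant.

We can assume that $u_C/A_C$ converges to a function $\varphi_C$ on
$\{0,\dots,k-1\}$. This function is not identically zero. It satisfies a
linear recurrence of order $|C|$ whose characteristic roots are the limits of
$x_i/X_C$, $i\in C$. These roots are positive, so $\varphi_C$ is a real
exponential polynomial of order at most $|C|$. By Rolle's theorem it has at
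most $|C|-1$ zeros. Altogether the functions $\varphi_C$ have at most $n-s$
zeros.

Let $M_j=\max_CA_CX_C^j$. We can assume that all the ratios $A_CX_C^j/M_j$
converge, and we call $C$ \emph{dominant} at $j$ if the limit is positive. If
$C$ is dominant at $j$ and $C'$ is dominant at $j'>j$, then $X_C/X_{C'}$ is
bounded, so $C'$ is not lower than $C$. It follows that there are at most
$s-1$ values of $j$ with more than one dominant class.

Let $\cE_0$ consist of these values and of the zeros of all the $\varphi_C$.
Then $|\cE_0|\le n-1$, and $|p_j|\asymp M_j$ along our sequence for
$j\notin\cE_0$. As $p_0=0$, we have $0\in\cE_0$. Put
$\cE=\cE_0\setminus\{0\}$.

We have $1\le M_j/M_{j-1}\le R$ and $|p_i|\ll M_{j-1}$ for $i<j$. Hence
$\rho_j\gg M_j/M_{j-1}$ for $j\notin\cE_0$, and the left hand side
of~\eqref{eqn:product of rho} is
$$
\gg\prod_{j=1}^{k-1}\frac{M_j}{RM_{j-1}}=\frac{M_{k-1}}{R^{k-1}M_0}
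\gg A_{C_1},
$$
where $C_1$ is the class containing $1$. Finally, write
$\prod_{i\in C_1,\,i\ne1}(X-x_i/R)=\sum_j\gamma_jX^j$. The $\gamma_j$ are
bounded, and so
$$
A_{C_1}\gg\Bigl|\sum_j\gamma_ju_{C_1}(j)\Bigr|
=|c_1|\prod_{i\in C_1,\,i\ne1}\Bigl(1-\frac{x_i}R\Bigr)\ge\Pi.\qedhere
$$
\end{proof}

\subsection{A bound for the solutions}

\begin{lemma}
\label{lem:height}
For general $\ba$ and any $H\ge|\ba|$, every solution
of~\eqref{eqn:collected} with $R\ge H$ satisfies
$$
R^{k-3n}\ll H^{k-1-n}.
$$
\end{lemma}

\begin{proof}
We argue by induction over closed subsets of $\cX$, as in Section~5.3. A
subvariety of dimension less than $k-1$ has empty general fibre over
$\A^{k-1}$. So it is enough to prove the bound outside a proper closed subset
of a given subvariety $Y\subset\cX$ of dimension $d\ge k-1$.

Apply Lemma~\ref{lem:key}(i) with $\varepsilon=1/2$ to the forms
$x_1,\,x_1-x_2,\dots,x_1-x_n$. Their values are positive integers with product
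$R^n\Pi$. Together with Lemma~\ref{lem:many sums} and the inequality
$\rho_j\ge1$, this gives
$$
R^{|I|-n+2}\,\Pi\ll\prod_{j\in I}\rho_j\ll(RH)^{1/2}H^{|I|}R^n\,\Pi .
$$
The factor $\Pi$ cancels. Since $R\ge H$ and $|I|=d-e\ge k-1-n$, we obtain
$$
(R/H)^{k-1-n}\le(R/H)^{|I|}\ll R^{2n-1},
$$
which is the required bound.
\end{proof}

Take $k=6h+1$ and fix a general $\ba$. By Lemma~\ref{lem:height}, the
solutions of all the equations~\eqref{eqn:collected} are bounded. Hence
$f_\ba(X+r)$ is a $B_h$ polynomial for large $r$. Together with
Theorem~\ref{thm:Sidon} and the lower bounds recalled in the introduction,
this proves Corollary~\ref{cor:degree}.

\subsection{Counting the exceptional polynomials}

Now let $k\ge8h$, so that $k\ge4n$. The vectors excluded in
Lemma~\ref{lem:height} lie on a fixed hypersurface, and there are $O(H^{k-2})$
of them with $|\ba|\le H$. For all other $\ba$ with $|\ba|\le H$, any solution
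of~\eqref{eqn:collected} has $R\le R_0$, where
\begin{equation}
\label{eqn:R0}
R_0^n\ll H^{k-1-n}.
\end{equation}

For a given $\bx$, let $T(\bx)$ be the number of $\ba$ with $|\ba|\le H$
satisfying~\eqref{eqn:collected}. We choose $a_{k-1},a_{k-2},\dots,a_1$ in
turn. Two admissible vectors which agree in the positions after $j$ differ by
a vector $\alpha\in W_j$ of length $O(H)$. By~\eqref{eqn:distance} we have
$|\alpha_j|\ll H/\rho_j$. Therefore
\begin{equation}
\label{eqn:T}
T(\bx)\ll\prod_{j=1}^{k-1}\Bigl(1+\frac H{\rho_j}\Bigr).
\end{equation}
We also note that for any $R\in\N$,
\begin{equation}
\label{eqn:sum of Pi}
\sum_{R=x_1>x_2>\dots>x_n\ge1}\Pi^{-1}\ll(R\log2R)^{n-1}.
\end{equation}
Let $\cE$ be the set from Lemma~\ref{lem:many sums}.

\smallskip

{\bf Case 1.} Let $R\le H$.

By the Vandermonde determinant, $p_1,\dots,p_{n-1}$ are not all zero. So
$\rho_j=\infty$ for one index $j$, and the corresponding factor
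in~\eqref{eqn:T} equals $1$. Each of the other $k-2$ factors is at most $2H$
if $j\in\cE$, and at most $2(H/R)\max(1,R/\rho_j)$ if $j\notin\cE$.
By~\eqref{eqn:product of rho},
$$
T(\bx)\ll H^{k-2}R^{n-k}\,\Pi^{-1}.
$$
By~\eqref{eqn:sum of Pi}, the total contribution of this case is
$$
\ll H^{k-2}\sum_{R\ge1}R^{2n-1-k}(\log2R)^{n-1}\ll H^{k-2}.
$$

{\bf Case 2.} Let $H<R\le R_0$.

Now the factors in~\eqref{eqn:T} with $j\notin\cE$ are at most
$2\max(1,R/\rho_j)$, and so $T(\bx)\ll H^{n-2}\,\Pi^{-1}$.
By~\eqref{eqn:R0} and~\eqref{eqn:sum of Pi}, the total contribution is
$$
\ll H^{n-2}R_0^n(\log2R_0)^{n-1}\ll H^{k-3}(\log2H)^{n-1}\ll H^{k-2}.
$$

Summing over the finitely many choices of $n,c_1,\dots,c_n$, we obtain
Theorem~\ref{thm:Bh}.

\end{document}
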